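# Breakdown and jam fronts in traffic flow models: a rigorous classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the basis of simulations, Nagel, Kayatz and Wagner classified stochastic traffic models by the stability of laminar flow and of the interface at which cars leave a jam. We give both properties an asymptotic meaning and decide them for the Krauss model and the standard cellular automata. In the Krauss model with any positive noise, laminar flow breaks down at every density, so the conjectured absolutely stable phase does not exist. The jam front of this model, however, keeps a density jump for all parameters. In the Nagel–Schreckenberg automaton and its slow-to-start variant the jump disappears. For every maximum velocity, the mean density within distance $x$ of the front is $1-x/[4p_0(1-p_0)t]$ to leading order for $\sqrt t\ll x\ll t$, where $p_0$ is the braking probability of a stopped car. All four combinations of the two properties occur.

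## 1 Introduction

Dense moving traffic may persist, or it may collapse without external cause. A queue may end abruptly, or it may thin out over a long stretch of road. Nagel, Kayatz and Wagner [1] argued from simulations that these two alternatives are independent.

For the Krauss model [2] with $(a,b,\epsilon)=(0.2,0.6,1)$, their breakdown times seemed to diverge near density $0.2$. They suggested that bounded noise might leave laminar flow absolutely stable. The outflow interface of this model became stationary at $\epsilon=1$ and kept growing at $\epsilon=1.5$. It also kept growing in the stochastic traffic cellular automaton (STCA) [3] and in the slow-to-start model [4].

Later work adopted the stability of the Krauss high-flow branch [5] and explored the phase diagram numerically [6]. For the automata there are heuristic arguments against a jamming transition [7], numerical evidence for Kardar–Parisi–Zhang scaling [8], and improved mean-field theories [9]. The interface is known exactly for the STCA with maximum velocity one, which is an exclusion process [10], and in limits where moving cars are deterministic. The general models are not order-preserving, and we know of no rigorous results on their interfaces.

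We prove three results.

1. The Krauss model has no absolutely stable laminar phase on large rings, and its breakdown time does not diverge at any positive density (Theorem 1).
2. Its jam front keeps a density jump for all parameters (Theorem 2).
3. In the automata the interface grows linearly. Its leading profile is explicit and depends on $p_0$ alone (Theorem 3).

Section 2 makes the two criteria precise, and Sec. 3 defines the models. Sections 4 and 5 treat transition times and interfaces. Section 6 discusses what remains open, and Sec. 7 is a summary.

## 2 Traffic breakdown and the gas-liquid picture

The analogy with a supersaturated gas suggests that jams nucleate at a rate proportional to the system size, and that a jam has a well-defined surface. We attach a definition to each expectation.

**Flow.** Put $N$ cars on a ring at density $\rho$. As in [1], let $T_{\rm bkdn}$ be the first time $t\ge1$ at which some car has velocity zero. The flow is *stable* if, at some positive density, arbitrarily large rings have initial states with $T_{\rm bkdn}=\infty$ almost surely. It is *unstable* if, at every density, $\mathbb E T_{\rm bkdn}$ stays bounded as $N\to\infty$, uniformly in the initial state.

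**Front.** Start from a mega-jam: car $n=0,1,2,\dots$ rests at position $-n$, and the road ahead is empty. Let $y_n(t)$ be the distance that car $n$ has travelled, and $\tau_n$ the first time with $y_n>0$. Put
$$h_{n,k}=y_{n-k}(\tau_n),\qquad 1\le k\le n .$$
At the moment when car $n$ starts, $h_{n,k}$ is the empty space between the remaining jam and car $n-k$. Thus $h_{n,k}/k$ measures the mean gap next to the jam on scale $k$. The front is *sharp* if
$$\lim_{\delta\to0}\ \limsup_{N\to\infty}\ \frac1N\sum_{n=1}^N\mathbb P\Big(\min_k h_{n,k}/k<\delta\Big)=0 .$$
It is *smeared* if, for every $\delta>0$, these probabilities tend to one as $n\to\infty$. A sharp front carries a density jump that is visible on all scales. At a smeared front the density approaches one.

## 3 The models

Cars have unit length, and car $n$ follows car $n-1$. Write $g_n=x_{n-1}-x_n-1$ for the gap and $s_n=g_n-v_{n-1}$ for the *slack*. Put $V=v_{\max}$ and $\eta=a\epsilon$. The Krauss rule is
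$$v_n(t+1)=\max\{0,\ \min(v_n+a,\ V,\ v_{n-1}+\lambda_ns_n)-\eta\,\xi_n\},\qquad x_n(t+1)=x_n+v_n(t+1).\tag1$$
Quantities without a time argument are taken at time $t$. Here $\lambda_n=2b/(2b+v_n+v_{n-1})$, and the $\xi_n(t)$ are independent and uniform on $[0,1]$. We allow all $a,V,\epsilon>0$ and $0<b\le\infty$.

A state is *admissible* if $0\le v_n\le V$ and $s_n\ge0$ for all $n$. Then $\lambda_*\le\lambda_n\le1$, where $\lambda_*=b/(b+V)$, or $\lambda_*=1$ if $b=\infty$. Hence
$$\min(a,V,\lambda_*g_n)-\eta\xi_n\ \le\ v_n(t+1)\ \le\ \max(0,\,g_n-\eta\xi_n),\tag2$$
$$s_n(t+1)=g_n(t)-v_n(t+1)\ge0 .\tag3$$
So admissibility is preserved, as observed in [2]. All initial states below are admissible, as are those used in [1].

The *automata* obey (1) with integer variables and $a=\eta=\lambda_n=1$. A car with current velocity $v$ brakes ($\xi=1$) with probability $p_v$, and otherwise has $\xi=0$. The STCA has equal $p_v$, and the slow-to-start model has $p_0>p_1=\dots=p_V$. The cruise-control limit [11], in the form given in [12], has $p_V=0$.

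Constants $C$ depend only on the model unless stated otherwise, and may change from line to line.

## 4 Transition times

**Theorem 1.** *Consider any Krauss model, or any automaton with $0<p_v<1$ for all $v$. There is a constant $C$ such that, for all $\rho\in(0,1)$, all $N\ge2V/\eta+2$ and all initial states,*
$$\mathbb P\big(T_{\rm bkdn}>m\lceil C/\rho\rceil\big)\le\exp\big(-mNe^{-C/\rho}\big),\qquad m=1,2,\dots\tag4$$
*In particular, $\mathbb ET_{\rm bkdn}\le\lceil C/\rho\rceil(1+e^{C/\rho}/N)$. In the Krauss model with $\epsilon\ge1$, the ring almost surely comes arbitrarily close to a single compact jam.*

The theorem applies to the apparently stable example of [1] once $N\ge32$.

The mechanism is a chain of over-reactions, familiar from the automata [11]. Finite $b$ damps such a chain through the slack, so we first show that the noise can remove the slack from a platoon. Call a car *$\kappa$-slow* at time $t$ if $v(t)\le\min\{v(t-1)+a,V\}-\kappa$.

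**Lemma.** *Fix $K\ge1$, $\kappa>0$ and $0<\beta\le\kappa/(4K)$, and put $\delta=\lambda_*\beta/2$. There is $C_0$, depending on these numbers and the model, with the following property. Suppose that*

- *cars $1,\dots,K$ have initial gaps at most $G$, and $H\ge C_0(1+G)$;*
- *car $0$ is $\kappa$-slow at times $1,\dots,H$;*
- *$\eta\xi_i(t)\le\delta$ for $1\le i\le K$ and $t<H+i$.*

*Then $s_i(t)\le\beta$ and $v_i(t)\le v_{i-1}(t-1)+\beta$ for $1\le i\le K$ and $C_0(1+G)\le t\le H+i$.*

*Proof.* We show by induction that car $i$ is $(\kappa-2i\beta)$-slow for $t_i\le t\le H+i$, where $t_0=1$ and $t_i=O(1+G)$. Note that $\kappa-2i\beta\ge\kappa/2$ and $\delta\le\kappa/8$.

Put $s=s_i$ and $e(t)=v_i(t+1)-v_{i-1}(t)$. By (3), $s(t+1)=s(t)-e(t)$, so $e(t)\le s(t)$. For $t_{i-1}\le t<H+i$, rule (1) and the slowness of car $i-1$ give
$$e(t)\ge\min\{e(t-1)+\kappa/2,\ \kappa/2,\ \lambda_*s(t)\}-\delta .\tag5$$
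Thus $e(t)\ge\min\{e(t-1)+3\kappa/8,-\delta\}$. Since $e\ge-V$, after a bounded number of steps $e\ge-\delta$ holds and continues to hold.

From then on, (5) gives $e(t)\ge\min\{\delta,\lambda_*s(t)-\delta\}$. If $s\ge\beta$, the slack therefore decreases by at least $\delta$. If $s\le\beta$, its next value is at most $(1-\lambda_*)\beta+\delta\le\beta$. As $s(t)\le G+Vt$, there is $t_i=O(1+G+t_{i-1})$ such that $s\le\beta$ and $|e|\le\beta$ from time $t_i-2$ on.

Now $v_i(t)=v_{i-1}(t-1)+e(t-1)$. So the velocity and acceleration of car $i$ exceed those of its leader one step earlier by at most $\beta$ and $2\beta$. This closes the induction. ∎

*Proof of Theorem 1.* Take
$$K=\lfloor2V/\eta\rfloor+1,\quad \kappa=3\eta/4,\quad \beta=\kappa/(4K),\quad G=4(K+1)/\rho,\quad H=\lceil C_0(1+G)\rceil .$$
The ring contains at least $N/(2(K+1))$ disjoint blocks of $K+1$ consecutive cars. At most $N/(\rho G)$ gaps exceed $G$. So at least $N/(4(K+1))$ blocks have all gaps at most $G$.

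Label the cars of such a block $0,\dots,K$, and consider the following event:

- $\xi_0(t)\ge3/4$ for $t<H$;
- for $1\le i\le K$, $\eta\xi_i(t)\le\delta$ for $t<H+i$, and $\xi_i(H+i)\ge3/4$.

Suppose that this event occurs and that no car stops by time $H+K+1$. Then car $0$ is $\kappa$-slow, and the Lemma gives $s_i(H+i)\le\beta\le\eta/4$. By (1),
$$v_i(H+i+1)\le v_{i-1}(H+i)-\eta/2,\qquad i=1,\dots,K .$$
Hence $v_K(H+K+1)\le V-K\eta/2<0$, a contradiction.

The event constrains at most $C/\rho$ noise variables, so its probability is at least $e^{-C/\rho}$. Events for different blocks are independent. (For the automata, write $\xi=1\{U<p_v\}$ with $U$ uniform, and require $U<\min_v p_v$ or $U\ge\max_v p_v$.) Since $H+K+1\le C/\rho$, this proves (4) for $m=1$. The Markov property gives general $m$.

Now let $\epsilon\ge1$. Whenever a car stops, call it car $0$ and reset the clock. Apply the Lemma with $K=N-1$, $G=N/\rho$, $\kappa=\min(a,V)/2$, a small $\beta$, and $H=\lceil C_0(1+G)\rceil+N$. Require $\xi_0(t)\ge1-\beta/(aH)$ for $t<H$. Then $v_0\le\beta$ up to time $H$, so car $0$ is $\kappa$-slow.

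If the other cars also have the noise required by the Lemma, then at time $H$ all velocities are at most $N\beta$ and all gaps but one are at most $(N+1)\beta$. This has a fixed positive probability. Stops recur by (4), so it eventually happens. ∎

## 5 Interface dynamics

### 5.1 The Krauss model

**Theorem 2.** *For every Krauss model there is $C$ such that, for all $N\ge1$ and $0<\delta<1$,*
$$\frac1N\sum_{n=1}^N\mathbb P\Big(\delta\le \frac{h_{n,k}}k\le\frac1\delta\ \text{ for all }1\le k\le n\Big)\ \ge\ 1-C\sqrt\delta .\tag6$$
*In particular, the front is sharp. The outflow, seen from the front at the times $\tau_n$, has a stationary law under which the mean gap is almost surely bounded away from $0$ and $\infty$, uniformly over all scales.*

*Proof.* The front advances at a positive speed, and to do so it needs a proportional supply of empty space.

*Step 1: $\mathbb E\tau_N\le CN$.* Put $u=\min(a,V)/2$ and $d=\lceil2/\lambda_*\rceil$. Let $\theta_{n,i}$ be the first time with $y_n\ge u(i-dn)$, so that $\theta_{n,0}=0$. Set $\theta_{-1,i}=0$.

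From time $\max(\theta_{n,i-1},\theta_{n-1,i})$ until time $\theta_{n,i}$, car $n$ is within distance $u$ of its target and has gap at least $du$. By (2), it reaches the target at the latest in the first step with $\eta\xi_n\le u$. The waiting time $\Gamma$ for that step is geometric and independent of the past. Choose $\gamma>0$ with $\mu=\mathbb Ee^{\gamma\Gamma}<\infty$. Then
$$\mathbb Ee^{\gamma\theta_{n,i}}\le\mu\big(\mathbb Ee^{\gamma\theta_{n,i-1}}+\mathbb Ee^{\gamma\theta_{n-1,i}}\big),$$
and induction gives $\mathbb Ee^{\gamma\theta_{n,i}}\le(2\mu)^{n+i}$. Since $\tau_N\le\theta_{N,dN+1}$, Jensen's inequality proves the claim.

*Step 2: for every integer $Q\ge1$,*
$$\mathbb P\big(\tau_n-\tau_{n-k}\le Qk,\ h_{n,k}<\delta k\big)\le(e^2Q\delta/\eta)^k .\tag7$$
If car $m$ moves in the step from $t$ to $t+1$, then (2) gives $y_m(t+1)\le y_{m-1}(t)-\eta\xi_m(t)$. Put $t_n=\tau_n-1$. For $m=n-1,\dots,n-k+1$, let $t_m<t_{m+1}$ be the last earlier step in which car $m$ moved. It exists because the inequality for car $m+1$ forces $y_m(t_{m+1})>0$. Chaining the inequalities gives
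$$h_{n,k}\ge y_{n-k}(t_{n-k+1})>\eta\sum_{m=n-k+1}^n\xi_m(t_m),\qquad \tau_{n-k}\le t_{n-k+1}<\dots<t_n<\tau_n .$$
The noise from the stopping time $\tau_{n-k}$ on is again independent and uniform. We now use the first-moment count known from the study of increasing subsequences [13]. There are at most $\binom{Qk}{k}\le(eQ)^k$ choices of times. For each, the sum of the $\xi$'s is below $\delta k/\eta$ with probability at most $(\delta k/\eta)^k/k!\le(e\delta/\eta)^k$. This proves (7).

*Step 3: proof of (6).* Call $n$ *late* if $\tau_n-\tau_{n-k}>Qk$ for some $k\le n$. Take the largest late $n\le N$ together with its interval $(n-k,n]$. Then take the largest late index that is at most $n-k$, and continue. The resulting disjoint intervals cover all late indices and have total length at most $\tau_N/Q$. By Step 1, the expected fraction of late indices is at most $C/Q$.

Take $Q=\lceil\delta^{-1/2}\rceil$. We may assume that $\delta$ is small. If $n$ is not late, then $h_{n,k}\le V(Qk+1)\le k/\delta$ for all $k$. Summing (7) over $k$ bounds the probability that $n$ is not late and some $h_{n,k}$ is below $\delta k$ by $2e^2Q\delta/\eta$. Together these estimates give (6).

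*Step 4: a stationary law.* Let $\zeta_n=(y_{n-k}(\tau_n),v_{n-k}(\tau_n))_{k\ge0}$, with the entries for $k>n$ set to zero. By (6), the averages of the laws of $\zeta_1,\dots,\zeta_N$ are tight in the product topology. Any limit $\nu$ is concentrated on states whose displacements $h_k$ satisfy $0<\inf_{k\ge1}h_k/k\le\sup_{k\ge1}h_k/k<\infty$.

From such a state, (2) shows that the next car starts after an almost surely finite time. The borderline case in which its desired velocity equals $\eta\xi$ has probability zero. Over finitely many steps, each coordinate depends continuously on finitely many others. So the transition to the next starting time is weakly continuous at $\nu$-almost every state. Shifting $n$ by one changes the averages by $O(1/N)$, and hence $\nu$ is invariant. ∎

### 5.2 The automata

Number the empty cells, or *holes*, $j=0,1,\dots$ from left to right, and let them keep their order. Let $X_j(t)$ be the number of cars that have passed hole $j$. Hole $j$ is then at position $j+1-X_j(t)$, and hole $0$ marks the front. Put
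$$c=1-p_0,\qquad\sigma^2=p_0(1-p_0),\qquad\Lambda_j(t)=ct-X_j(t).$$

**Theorem 3.** *Let $V\ge1$, $0<p_0<1$ and $p_1>0$. The other $p_v$ are arbitrary.*

*(a) If $j\to\infty$ and $j/t\to0$, then $\Lambda_j(t)/\sqrt{jt}\to2\sigma$ in $L^1$.*

*(b) Let $\bar\rho(x,t)$ be the mean density in the first $x$ cells downstream of the front. If $x/\sqrt t\to\infty$ and $x/t\to0$, then*
$$\frac tx\,\big(1-\bar\rho(x,t)\big)\to\frac1{4p_0(1-p_0)}\quad\text{in probability.}$$
*The front is smeared.*

*(c) If $j+1=\lfloor t^\alpha\rfloor$ with $0<\alpha<3/17$, then $\big(\Lambda_j(t)-2\sigma t^{(1+\alpha)/2}\big)/\big(\sigma t^{1/2-\alpha/6}\big)$ converges in law to the GUE Tracy–Widom distribution.*

Part (b) holds along every such sequence $(x,t)$, and this implies linear growth. Given $\rho_1<1$ and $\theta>0$, there is $\delta>0$ such that $\bar\rho(\delta t,t)>\rho_1$ with probability at least $1-\theta$ for all large $t$.

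**Set-up.** The number of cars between holes $j-1$ and $j$ is $D_j=\Lambda_j-\Lambda_{j-1}\ge0$, and we set $D_0=\infty$. Take independent uniform variables $U_j(t)$. A car directly to the left of hole $j$ brakes if $U_j(t)<p_v$. Cars with gap zero need no noise. Put
$$\omega_j(t)=1\{U_j(t)\ge p_0\},\qquad S_j(t)=\sum_{r<t}\big(c-\omega_j(r)\big).$$
The $S_j$ are independent centred random walks with variance $\sigma^2$ per step.

If $D_j\ge2$, the car to the left of hole $j$ has a follower at gap zero, so it has velocity zero by admissibility. It passes the hole exactly when $\omega_j=1$. Hence
$$D_j(t)\ge2\quad\Longrightarrow\quad\Delta\Lambda_j(t)=\Delta S_j(t),\tag8$$
where $\Delta$ denotes the increment from $t$ to $t+1$. This is the random-walk picture of jam fronts [11, 14].

When $D_j\le1$, a hole can be held back or pulled forward, depending on the velocities. This is what destroys monotonicity. We control the effect by comparing with the last-passage value
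$$W_j(t)=\max_{0=t_0\le\dots\le t_{j+1}=t}\ \sum_{i=0}^j\big[S_i(t_{i+1})-S_i(t_i)\big].$$
We use three published facts about it.

**(F1)** The quantity $ct-W_j(t)$ is the directed first-passage time to $(t,j)$ with Bernoulli$(c)$ horizontal weights and zero vertical weights. Its time constant is $(\sqrt{ct}-\sqrt{(1-c)j})_+^2$ [15]. By subadditivity the mean is at least the time constant, so $\mathbb EW_j(t)\le2\sigma\sqrt{jt}$.

**(F2)** For fixed $k$, $W_k(\ell)/(\sigma\sqrt\ell)$ converges in law as $\ell\to\infty$ to the Brownian last-passage value $\chi_k$ [16]. The means converge too, since Doob's inequality bounds the second moments. The variable $\chi_k$ is distributed as the largest eigenvalue of a $(k+1)\times(k+1)$ GUE matrix [17], and $\mathbb E\chi_k\sim2\sqrt k$.

**(F3)** Statement (c) holds with $W_j$ in place of $\Lambda_j$ for all $0<\alpha<3/7$ [18]. The passage time used in [18] differs from $W_j$ by at most $j+1$.

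*Proof of Theorem 3.*

*Step 1: $\Lambda_j\le W_j+2j$.* We use induction on $t$, together with $W_j\ge W_{j-1}$ and $\Delta W_j\ge\Delta S_j$. If $D_j(t)\ge2$, the inductive step follows from (8). Otherwise, since $c\le1+\Delta S_j(t)$,
$$\Lambda_j(t+1)\le\Lambda_{j-1}(t)+1+c\le W_{j-1}(t)+2j+\Delta S_j(t)\le W_j(t+1)+2j .$$

*Step 2: an envelope.* Define
$$Z_j(t)=\max_{0\le i\le j}\big(\Lambda_i(t)-2i\big).$$
Then $Z_j$ is nondecreasing in $j$, $Z_j(0)=0$, and
$$\Lambda_j-2j\le Z_j\le\Lambda_j,\qquad Z_j\le W_j .\tag9$$
Every maximizer $i$ has $D_i\ge2$, as comparison with $i-1$ shows. So (8) applies to every maximizer.

Let $f_j(t)$ be the largest maximizer, and put
$$M_j(t)=\sum_{r<t}\Delta S_{f_j(r)}(r),\qquad R_j=Z_j-M_j .$$
Then $M_j$ is a martingale. The process $R_j$ starts at zero, is integer-valued, and is nondecreasing. By (9) and (F1), $\mathbb ER_j(t)\le2\sigma\sqrt{jt}$.

*Step 3: the maximizer is usually $j$.* Put $q=[c\min(p_0,p_1)]^4$. We claim that, if $f=f_j(r)<j$, then $R_j$ increases within four steps with conditional probability at least $q$.

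If at some moment there are two maximizers, require $\omega=1$ for the largest and $\omega=0$ for another. By (8), $R_j$ then increases.

As long as $f$ is the only maximizer, require $\omega_f=1$ and $U_{f+1}<p_1$. Unless $R_j$ increases, $f$ remains a maximizer. Also, $f$ can be the only maximizer only while $D_{f+1}\le1$. This lasts at most three steps:

1. A car starts from rest and passes hole $f$. If $D_{f+1}\le1$ afterwards, it is the only car between holes $f$ and $f+1$, and it has velocity one.
2. This car brakes, so it moves at most one cell, while a second car passes hole $f$. If the first car does not move, then $D_{f+1}=2$. Otherwise it passes only hole $f+1$, which leaves the second car with velocity one and gap one.
3. The second car brakes to zero while a third car passes hole $f$. Now $D_{f+1}=2$.

Each requirement has conditional probability at least $c\min(p_0,p_1)$, which proves the claim. Sum over $r<t$, and use $\sigma\le1/2$ and $t+3\le4t$:
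$$\sum_{r<t}\mathbb P\big(f_j(r)<j\big)\le\frac4q\,\mathbb ER_j(t+3)\le\frac8q\sqrt{jt}.\tag{10}$$

*Step 4: a block inequality.* Recall that $Z_m\le Z_{m+1}$ and that $Z_m-M_m$ is nondecreasing in time. Hence, for any $s=t_i\le\dots\le t_{i+k+1}=s+\ell$,
$$Z_{i+k}(s+\ell)-Z_i(s)\ge\sum_{m=i}^{i+k}\big[M_m(t_{m+1})-M_m(t_m)\big].$$
The martingale $M_m-S_m$ has increment zero when $f_m=m$. Otherwise its increment has conditional variance $2\sigma^2\le1/2$. Put
$$B_m(s)=\sum_{r=s}^{s+\ell-1}\mathbb P\big(f_m(r)<m\big).$$
By Doob's $L^2$ inequality, the largest deviation of $M_m-S_m$ from its value at time $s$, over $[s,s+\ell]$, has mean at most $\sqrt{2B_m(s)}$. Replacing each $M_m$ by $S_m$ costs at most twice this deviation. Maximizing over the $t_m$ gives
$$\mathbb E\big[Z_{i+k}(s+\ell)-Z_i(s)\big]\ge\mathbb EW_k(\ell)-3\sum_{m=i}^{i+k}\sqrt{B_m(s)} .\tag{11}$$

*Step 5: proof of (a).* Fix $k\ge1$ and $\theta\in(0,1)$. Put $J=\lfloor j/k\rfloor$ and $\ell=\lfloor(1-\theta)t/J\rfloor$. For an integer $u\in[0,\theta t]$, add up (11) over $(i,s)=(lk,u+l\ell)$, $l=0,\dots,J-1$. The left sides telescope to at most $\mathbb EZ_j(t)$, because $\mathbb EZ_0=0$ and $\mathbb EZ$ is nondecreasing in both arguments.

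Now average over $u$. For fixed $l$, each time $r<t$ enters $B_m(u+l\ell)$ for at most $\ell$ values of $u$. By (10), the average of $B_m(u+l\ell)$ is therefore at most $(8\ell/(q\theta))\sqrt{j/t}$. Jensen's inequality yields
$$\mathbb EZ_j(t)\ge J\sqrt\ell\left[\frac{\mathbb EW_k(\ell)}{\sqrt\ell}-3(k+1)\Big(\frac8{q\theta}\Big)^{1/2}\Big(\frac jt\Big)^{1/4}\right].$$
In the limit considered, $\ell\to\infty$ and $J\sqrt\ell\sim\sqrt{(1-\theta)jt/k}$. So (F2) gives
$$\liminf\frac{\mathbb EZ_j(t)}{\sqrt{jt}}\ge\sigma\sqrt{1-\theta}\ \frac{\mathbb E\chi_k}{\sqrt k}.$$
Let $k\to\infty$ and $\theta\to0$. By (9) and (F1), both $\mathbb EZ_j(t)$ and $\mathbb EW_j(t)$ are asymptotic to $2\sigma\sqrt{jt}$. Since $Z_j\le W_j$, it follows that $\mathbb E|W_j-Z_j|=o(\sqrt{jt})$.

Changing all the noise of one time step changes $W_j(t)$ by at most one. The Efron–Stein inequality then gives $\operatorname{Var}W_j(t)\le t=o(jt)$. Finally, $|\Lambda_j-Z_j|\le2j=o(\sqrt{jt})$. This proves (a).

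*Step 6: proof of (b).* The distance from hole $0$ to hole $j$ is $j+\Lambda_j-\Lambda_0$, and $\Lambda_0=S_0$ is of order $\sqrt t$. For $j=\lfloor(1\pm\theta)x^2/(4\sigma^2t)\rfloor$, part (a) shows that this distance is asymptotic to $\sqrt{1\pm\theta}\,x$ in probability. So the first $x$ cells contain $(1+o(1))\,x^2/(4\sigma^2t)$ holes, as claimed.

For smearing, take $t=\lceil n/c+n^{2/3}\rceil$, $j=\lfloor n^{1/2}\rfloor$ and $k=\lfloor\sigma n^{3/4}\rfloor$. With probability tending to one, $\tau_n\le t$, because $X_0(t)$ is binomial, and $X_j(t)\le n-k$, by (a). Then car $n-k$ has not passed hole $j$ at time $\tau_n$, so $h_{n,k}/k\le j/k\to0$.

*Step 7: proof of (c).* Use (11) with $i=s=0$, $k=j$ and $\ell=t$. Together with (9) and (10), it gives
$$\mathbb E|\Lambda_j(t)-W_j(t)|\le Cj^{5/4}t^{1/4}+2j .$$
For $\alpha<3/17$ this is $o(t^{1/2-\alpha/6})$, and (F3) applies. ∎

### 5.3 The four classes

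Two elementary observations, both well known [4, 12], complete the classification.

If $p_V=0$, every state with all velocities equal to $V$ and all gaps at least $V$ persists forever. The flow is then stable.

If $p_v=0$ for all $v\ge1$, each car leaving the mega-jam repeats the trajectory of its leader with a delay of at least one step. Hence $h_{n,k}\ge k$, and the front is sharp.

In the following table, $0<p_0<1$ throughout.

| | Stable flow | Unstable flow |
|---|---|---|
| **Sharp front** | Slow-to-start with $p_v=0$ for all $v\ge1$ | Krauss model, all $a$, $b$ and $\epsilon>0$ |
| **Smeared front** | Cruise control: $V\ge2$, $p_1>0$, $p_V=0$ | STCA and slow-to-start, all $0<p_v<1$ |

## 6 Discussion and open questions

The independence of the two criteria proposed in [1] survives in this asymptotic form, but the models are placed differently. The three Krauss examples in the table of [1] occupy three classes there and a single class here.

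The fronts differ because of the way small gaps propagate. In an automaton, a single hole crosses a jam as fast as the whole front does, so the front can shed holes that keep pace with it. In the Krauss model a small gap rarely makes a stopped car move, and (7) shows that a moving front needs a positive density of empty space.

The coefficient in Theorem 3 does not involve $p_1$. Thus the limit $p_1\to0$ of the slow-to-start model is singular. Arbitrarily weak noise eventually produces the same leading profile as in the STCA with $p=p_0$, whereas zero noise gives a sharp front.

The results have the following limits.

- The constant in Theorem 1 is very large, and we prove no lower bound on the lifetime. Stability over $10^9$ steps, as reported in [1], is compatible with the theorem. Absolute stability and divergence at a positive density are not.
- Theorem 2 averages over cars, and does not give uniqueness of the stationary front.
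- A sharp front may coexist with a spreading tail further downstream, which would count as an unstable interface in [1]. We show that the growth seen there at $\epsilon=1.5$ cannot remove the jump. We do not decide for which Krauss parameters such a tail exists, or whether the outflow is constant.
- The original cruise-control rule of [11] differs from the form used here and is not covered.
- We do not decide whether two phases can coexist on a ring.

## 7 Summary

Bounded noise does not make laminar flow absolutely stable in the Krauss model: large rings break down at every density. The jam front of this model nevertheless remains sharp for all parameters. In the Nagel–Schreckenberg and slow-to-start automata the front smears out linearly in time, with an explicit profile that is the same for every maximum velocity. All four combinations of flow and front behavior are realized.

## References

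1. K. Nagel, C. Kayatz, P. Wagner, Breakdown and recovery in traffic flow models, in *Traffic and Granular Flow '01*; arXiv:cond-mat/0112116.
2. S. Krauß, *Microscopic modeling of traffic flow: Investigation of collision free vehicle dynamics*, PhD thesis, University of Cologne (1997).
3. K. Nagel, M. Schreckenberg, J. Phys. I France 2, 2221 (1992).
4. R. Barlovic, L. Santen, A. Schadschneider, M. Schreckenberg, Eur. Phys. J. B 5, 793 (1998).
5. A. Namazi, N. Eissfeldt, P. Wagner, A. Schadschneider, Boundary-induced phase transitions in a space-continuous traffic model with non-unique flow-density relation, arXiv:cond-mat/0209384.
6. D. Jost, K. Nagel, Probabilistic traffic flow breakdown in stochastic car following models, arXiv:cond-mat/0208082.
7. E. Levine, G. Ziv, L. Gray, D. Mukamel, Phase transitions in traffic models, arXiv:cond-mat/0312459.
8. J. de Gier, A. Schadschneider, J. Schmidt, G. M. Schütz, Kardar–Parisi–Zhang universality of the Nagel–Schreckenberg model, arXiv:1907.00636.
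9. Y. E. Dai, A. Schadschneider, M. Schreckenberg, An improved car-oriented mean-field theory for stochastic traffic flow models, arXiv:2608.04731.
10. K. Johansson, Commun. Math. Phys. 209, 437 (2000).
11. K. Nagel, M. Paczuski, Phys. Rev. E 51, 2909 (1995).
12. D. Chowdhury, L. Santen, A. Schadschneider, Phys. Rep. 329, 199 (2000).
13. J. M. Hammersley, A few seedlings of research, Proc. Sixth Berkeley Symp. Math. Statist. Probab. 1, 345 (1972).
14. R. Barlovic, A. Schadschneider, M. Schreckenberg, Random walk theory of jamming in a cellular automaton model for traffic flow, arXiv:cond-mat/0102519.
15. T. Seppäläinen, Ann. Probab. 26, 1232 (1998).
16. P. W. Glynn, W. Whitt, Ann. Appl. Probab. 1, 546 (1991).
17. Yu. Baryshnikov, Probab. Theory Relat. Fields 119, 256 (2001); J. Gravner, C. A. Tracy, H. Widom, J. Stat. Phys. 102, 1085 (2001).
18. T. Bodineau, J. B. Martin, Electron. Commun. Probab. 10, 105 (2005), Theorem 1.
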